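# Alignment and Ejection of a Vortex Line in the Unitary Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phase imprint in an elongated unitary Fermi gas (UFG) leaves behind a single vortex line along the short axis of the trap. Whether dissipation can produce this alignment before it ejects the vortex has remained a matter of conjecture. We answer the question within the filament description of large, slender clouds. We derive closed equations for the position, bending and orientation of the line, valid at any amplitude and including trap anisotropy, anharmonicity and friction. For weak uniform friction we prove from these equations a sharp bound: while the orbit grows from a fraction $Y_0$ to a fraction $Y$ of the cloud radius, the tilt falls by at most the factor $(Y_0/Y)^{4/3}$. Alignment is thus initially faster than ejection, but is never completed. The exponent does not depend on the strength of the friction or of the asymmetries. Without friction, even the short-axis vortex is unstable in windows of trap geometry that we locate.

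---

The motion of a single quantized vortex is the simplest test of superfluid dynamics in an inhomogeneous medium. In the UFG it can be followed for seconds, in a system whose equation of state is known and which resembles the dilute neutron matter of neutron star crusts. The orientation of the line is a particularly sensitive probe, since it responds to asymmetries of a few percent.

The long-lived defect seen at MIT [1] was identified as a vortex line that was horizontal in every run [2]. Wlazłowski, Bulgac, Forbes and Roche [3] showed with the time-dependent superfluid local density approximation (SLDA) that the distortion of the trap by gravity converts a vortex ring into such a line. Reference [2] attributed the orientation to its lower energy. Reference [3] objected that a misaligned vortex swings past the horizontal, and expected any relaxation to take about as long as ejection, or longer. Its simulations of this process contained about 560 atoms and did not determine either time.

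The cascade from soliton to ring to line has since been imaged [4] and simulated [5], but a recent analytic theory still takes the alignment as given and conjectures that damping produces it [6]. Svidzinsky and Fetter [7] obtained the linear modes of a trapped line and its conservative tilting in nearly spherical clouds, which was observed in Ref. [8]. Ruban [9] solved the motion of straight lines on a Gaussian background. Bisset *et al.* [10] showed that a vortex in an axially symmetric cigar spins like a top, and left the effect of a radial asymmetry open. The dissipative outward spiral was treated in Ref. [11] for a line of fixed orientation. Here we follow orientation and ejection together, through the whole life of the line.

We measure lengths in units of the transverse Thomas-Fermi radius $R_\perp$. The density is $\rho=(1-V/\mu)^\gamma$, with $\gamma=3/2$ for the UFG and $\gamma=1$ for a Bose condensate, and

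$$
\frac V\mu=r^2+\epsilon^2z^2+\delta V,\qquad \delta V=-2\delta\,y^2+c\,y\,r^2 .\tag{1}
$$

Here $r^2=x^2+y^2$, $\epsilon=\omega_z/\omega_x$ and $\delta=1-\omega_y/\omega_x$. The cubic term is that of a sagging Gaussian beam, for which $c=2\delta R_\perp\omega_x^2/g$. Reference [3] keeps only the part $cy^3$, and we treat that case too.

When $\Lambda=\ln(R_\perp/\xi)$ is large, with $\xi$ the core size, the line has energy proportional to $E=\int\rho\,ds$ and obeys the law of Ref. [7]. With drag against a normal component at rest, this reads

$$
\partial_s(\rho\,\hat{\mathbf t})-\nabla\rho=\rho\,(\mathbf u\times\hat{\mathbf t}+\alpha\mathbf u).\tag{2}
$$

Here $\hat{\mathbf t}$ is the tangent, $\mathbf u\perp\hat{\mathbf t}$ is the velocity, and time is in units of $2MR_\perp^2/\hbar\Lambda$, with $M$ the mass of a pair. Unless stated otherwise $\alpha$ is uniform. A uniform transverse friction only rescales $t$ and $\alpha$.

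We expand Eq. (2) for a slender cloud, with $\delta,c=O(\epsilon^2)$ and $\alpha=O(\epsilon)$. The expansion is asymptotic, and we give no rigorous error estimate for it. The inequalities below are proved for the resulting equations. All details are in the Supplemental Material.

At leading order a vortex at $z=Z$ is a circular arc orthogonal to the edge of the cross section, whose radius is $R=\sqrt{1-\epsilon^2Z^2}$. Its chord makes an angle $\theta$ with the $x$ axis, and its curvature is $S/R$. We write $S=\sinh h$ and $C=\cosh h$, and define

$$
J_k=\int_{-\infty}^{\infty}\frac{d\tau}{(1+C\cosh\tau)^{\gamma+k}},\qquad m_k=\frac{J_{k+1}}{J_k}.\tag{3}
$$

The energy and the moment of inertia about the long axis are

$$
E=2^\gamma R^{2\gamma+1}J_1,\qquad I=\frac{2^\gamma R^{2\gamma+5}J_3}{(\gamma+1)^2}.
$$

The motion at any amplitude is governed by

$$
\dot Z=v=\frac{(\gamma+1)S}{R},\qquad \dot E=-\alpha v^2E,\tag{4}
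$$

$$
\frac{d}{dt}(I\dot\theta)=-\frac{\partial\Phi}{\partial\theta}-\alpha\left[\frac{\gamma+2}{\gamma+1}v^2+\frac{\gamma+1}{m_2R^2}\right]I\dot\theta,\tag{5}
$$

$$
\Phi=E\left[\delta\,U\sin^2\theta+cR\,\frac{\gamma S(1-m_1)}{(\gamma+2)C}\cos\theta\right],\qquad U=1-\frac{2S^2(1-m_1)}{(\gamma+2)C^2}.\tag{6}
$$

The orientation is therefore a damped pendulum, driven by the axial oscillation. The asymmetries enter only through $\Phi$.

We start with small orbits, for which

$$
\ddot Z-2\Gamma_0\dot Z+\Omega_0^2Z=0,\qquad \ddot\theta+2\Gamma_1\dot\theta+\Omega_1^2\sin\theta\cos\theta=0 .\tag{7}
$$

With $a=(\gamma+1)/(\gamma+2)$, the coefficients are

$$
\begin{aligned}
\Omega_0^2&=a(2\gamma+1)(2\gamma+3)\epsilon^2,& 2\Gamma_0&=a(2\gamma+3)\alpha,\\
\Omega_1^2&=2a(2\gamma+3)(2\gamma+5)\delta,& 2\Gamma_1&=a(2\gamma+5)\alpha .
\end{aligned}
$$

Without friction, the spinning top of Ref. [10] survives the asymmetry if it passes the horizontal with $|\dot\theta|>\Omega_1$, and otherwise it rocks. With weak friction, the ratio of the alignment rate to the ejection rate is

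$$
\nu=\frac{\Gamma_1}{\Gamma_0}=\frac{2\gamma+5}{2\gamma+3}=\begin{cases}4/3&\text{UFG},\\ 7/5&\text{Bose condensate}.\end{cases}\tag{8}
$$

The relaxation time is indeed comparable to the ejection time, as anticipated in Ref. [3], but it is shorter. Stronger friction cannot increase the ratio, because overdamping slows the relaxation of $\theta$ below $\Gamma_1$ and raises the growth rate of $Z$ above $\Gamma_0$.

Our main result extends Eq. (8) to the whole life cycle. We label an orbit by the distance $Y=\tanh(|h|/2)$ of the line from the axis as it passes $z=0$. Ejection corresponds to $Y\to1$. We describe the orientation by $\theta$ and by $\ell=I\dot\theta/E^{(\gamma+2)/(\gamma+1)}$. At $z=0$, $\ell$ is the axial slope of the line at its midpoint, up to a factor bounded above and below.

**Theorem.** *Let $\gamma\ge1$, and consider Eqs. (4)–(6) in the weak-friction limit $\alpha/\epsilon\to0$, while the orbit grows from $Y_0>0$ to $Y<1$.*

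*(i) For any asymmetry and arbitrarily large angles, the area $\mathcal A$ occupied in the $(\theta,\ell)$ plane by an ensemble of vortices sharing this orbit satisfies*

$$
(Y_0/Y)^{2\nu}<\mathcal A/\mathcal A_0<Y_0/Y .\tag{9}
$$

*(ii) Let $|c|\le2\delta$, and take the limit $\delta/\epsilon^2\to\infty$ first, so that the line rocks many times per orbit. The amplitude $\Theta$ of small tilts, measured on the passages through $z=0$ with $cS\ge0$, satisfies*

$$
\Theta/\Theta_0\ge(Y_0/Y)^{\nu}.\tag{10}
$$

*Both lower bounds are attained asymptotically as $Y\to0$.*

The passages in (ii) are the upper ones for a beam sagging under gravity. Since $Y<1$, a vortex in the UFG always keeps at least the fraction $Y_0^{4/3}$ of its initial tilt. One born at $Y_0=0.3$ still has a fifth of it when it leaves the cloud. Reducing the tilt tenfold requires the orbit to grow by a factor of at least $10^{3/4}\approx5.6$. Both $Y$ and $\Theta$ are accessible to tomography [2], so the law can be tested without knowing $\alpha$.

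Real friction grows near the superfluid transition [12], and should be larger at the edge of the cloud. For any profile $\alpha(\rho)$, the small-orbit exponent becomes

$$
\nu=(2\gamma+5)\,\frac{\int\alpha\rho\,x^2dx}{\int\alpha\rho\,dx},\tag{11}
$$

with the integrals taken along a diameter. If $\alpha$ increases outward, this lies between $4/3$ and $8$ in the UFG. A measured exponent would thus reveal where the drag acts.

Geometry can also destroy alignment at zero temperature. The axial motion modulates $I$ and $\Phi$, and pumps the tilt parametrically. In the UFG, $\Omega_1^2/\Omega_0^2=4\delta/\epsilon^2$. For small $Y$ the anharmonicity makes the horizontal vortex unstable when

$$
\left|\frac{16\,\delta}{\epsilon^2}-1\right|<\frac{|c|\,Y}{8\delta}.\tag{12}
$$

For the term $cy^3$ this window is nine times wider. Even a harmonic trap has an unstable window, at $\delta/\epsilon^2=1/4+O(Y^2)$, with relative width $9Y^2/40$.

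A vortex along the longer transverse axis is exponentially unstable at every amplitude when $c=0$, extending the small-amplitude result of Ref. [7]. The same holds with the term $cy^3$ whenever $3|c|<2|\delta|$. This covers the parameters $\delta=-10\%$, $c=3\%$ for which Ref. [3] found a seemingly metastable horizontal line.

An elementary symmetry argument accounts for that line. If the trap and imprint are even in $x$, the SLDA pairing field $\Delta$ stays even in $x$. Suppose its zeros form one nondegenerate open line. Reflection maps this line to itself and reverses its direction, because the tangent $\nabla\mathrm{Re}\,\Delta\times\nabla\mathrm{Im}\,\Delta$ is a pseudovector. The two ends are exchanged, so the chord is exactly horizontal for either sign of $\delta$. Orientation can therefore be fixed at birth, as it also is by a tilted imprint [13].

In conclusion, we have obtained the dependence of vortex orientation on trap geometry analytically, in the limit of large particle number that the simulations of Ref. [3] could not reach. Weak uniform friction aligns a vortex only as the $4/3$ power of the growth of its orbit. Reproducible alignment on an orbit that has grown little therefore points to the formation stage. We have not treated the breakup of the ring, or turbulence. Nor have we computed the corrections in $\epsilon$, $\delta$ and $1/\Lambda$, which may be appreciable at the experimental values $\Lambda\approx3$–$5$ [2].

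---

## Supplemental Material

This supplement derives Eqs. (4)–(6), proves the theorem, and locates the resonances. A prime denotes $d/dC$.

### A. Arcs and their moments

The arcs are an elementary input, and we claim no novelty for them. Set $R=1$ and $\rho_0=(1-r^2)^\gamma$, and use axes that turn with the vortex. With $w=(1+C\cosh\tau)^{-1}$, the arc is

$$
x=w\sinh\tau,\qquad y=Sw\cosh\tau,\qquad 1-r^2=2w,\qquad ds=w\,d\tau .
$$

Its tangent and normal are $\hat{\mathbf t}=(C-Sy,\,Sx)$ and $\hat{\mathbf n}=(Sx,\,Sy-C)$. For the position $\mathbf X$ and the rotation field $\mathbf q=\hat{\mathbf z}\times\mathbf X$, substitution gives

$$
\mathbf X\cdot\hat{\mathbf n}=\mathbf q\cdot\hat{\mathbf t}=-Sw,\qquad \mathbf X\cdot\hat{\mathbf t}=-\mathbf q\cdot\hat{\mathbf n}=Cx .\tag{S1}
$$

Hence $\partial_n\ln\rho_0=\gamma S$. The curvature is $S$, so in a straight guide the arc solves Eq. (2) with $\alpha=0$ and $\mathbf u=(\gamma+1)S\,\hat{\mathbf z}$.

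Put $n=\gamma+k$. We have $C\partial_Cw=-w(1-w)$ and $w_\tau^2=w^2(1-2w-S^2w^2)$. Differentiating $J_k$, integrating $(w^{n-1}w_\tau)_\tau$, and integrating by parts give, respectively,

$$
CJ_k'=-n(1-m_k)J_k,\tag{S2}
$$

$$
nJ_k=(2n+1)J_{k+1}+(n+1)S^2J_{k+2},\tag{S3}
$$

$$
\int w^nx^2\,d\tau=\frac{J_k-J_{k+1}}{(n+1)C^2}.\tag{S4}
$$

At $h=0$, Eq. (S3) gives $m_k=n/(2n+1)$.

The remaining modes of the line are fast and stable. Let $P$ be the integral of $\rho_0$ over the region inside the arc. For displacements $f\hat{\mathbf n}+z\hat{\mathbf z}$, the second variation of $E-vP$ is

$$
\int\rho_0\left\{f_s^2-\left[(\gamma+1)S^2+\gamma/w\right]f^2+z_s^2\right\}ds .
$$

The rotation $f=\mathbf q\cdot\hat{\mathbf n}$ is a zero mode with one node, so there is exactly one negative direction. The displacement $\partial_h\mathbf X\cdot\hat{\mathbf n}$ has negative second variation, because $v$ increases and $P$ decreases with $h$. It is also orthogonal, in this quadratic form, to all displacements that conserve $P$. At fixed $P$, every mode other than translation and rotation therefore has positive energy. These modes have frequencies of order one and are damped by friction, so we take them to be unexcited.

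### B. Equations of motion

Equation (2) implies two exact balance laws:

$$
\dot E=-\int\alpha\rho\,|\mathbf u|^2ds,\qquad
\int\rho\,(\mathbf u\times\hat{\mathbf t})\cdot\mathbf q\,ds=-\int\mathbf q\cdot\nabla\rho\,ds-\int\alpha\rho\,\mathbf u\cdot\mathbf q\,ds .\tag{S5}
$$

In the slender limit $\dot h$, $\dot\theta$ and the slope $z_s$ are $O(\epsilon)$. The $\hat{\mathbf n}$ component of Eq. (2) is then unchanged up to $O(\epsilon^2)$. The projection of the line remains an arc, and $v=(\gamma+1)S/R$. The first law gives $\dot E=-v^2\int\alpha\rho_0\,ds$, which is Eq. (4) for uniform $\alpha$.

Write $R=\cos\chi$ and $\epsilon Z=\sin\chi$. Using Eq. (S2) and cancelling a common factor $S$, Eq. (4) becomes

$$
R^2\dot\chi=\epsilon(\gamma+1)S,\qquad R^2\dot h=\frac{C\,[\alpha(\gamma+1)S-(2\gamma+1)\epsilon\tan\chi]}{1-m_1}.\tag{S6}
$$

Linearizing gives $\Omega_0$ and $\Gamma_0$.

Next let $\rho_1=(1-\epsilon^2z^2-r^2)^{\gamma+1}/(2\gamma+2)$, so that $\nabla\times(\rho_1\hat{\mathbf z})=\rho_0\mathbf q$. Since $\rho_1$ vanishes at the surface, $L=\int\rho_1z_s\,ds$ obeys

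$$
\dot L=\int\rho_0(\mathbf u\times\hat{\mathbf t})\cdot\mathbf q\,ds .
$$

To find $z_s$ we use the axial component of Eq. (2) at order $\epsilon$:

$$
\partial_s(\rho_0z_s)=\partial_z\rho_0+\rho_0\,\mathbf u\cdot\hat{\mathbf n}+\alpha\rho_0v .
$$

By Eq. (S1), the only term on the right that is odd in $\tau$ is $\rho_0\dot\theta\,\mathbf q\cdot\hat{\mathbf n}=\dot\theta\,\partial_s\rho_1$. The even part of $z_s$ is therefore $\dot\theta\rho_1/\rho_0$, which equals $\dot\theta w/(\gamma+1)$ at $R=1$. The odd part does not contribute to $L$. Hence $L=I\dot\theta$, with $I=\int\rho_1^2\rho_0^{-1}ds$, as stated in the main text.

For the drag we project the velocity $v\hat{\mathbf z}+\dot\theta\mathbf q$ normal to the leaning line. The part of $\mathbf u\cdot\mathbf q$ that is even in $\tau$ is

$$
\dot\theta(\mathbf q\cdot\hat{\mathbf n})^2-vz_s\,\mathbf q\cdot\hat{\mathbf t}=\dot\theta\,(C^2x^2+S^2w^2)=\dot\theta\,r^2 .
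$$

The drag torque is thus $-D\dot\theta$, with $D=\int\alpha\rho_0r^2ds$. For uniform $\alpha$, Eq. (S3) gives

$$
D=\alpha2^\gamma(J_1-2J_2)=\alpha2^\gamma\,\frac{J_2+(\gamma+2)S^2J_3}{\gamma+1}.
$$

Restoring $R$ by scaling, $D/I$ is the damping coefficient in Eq. (5).

At $h=0$ we have $E/I=a(2\gamma+3)(2\gamma+5)$. For a general friction profile, $2\Gamma_1=D/I$ and $2\Gamma_0=a(2\gamma+3)E^{-1}\int\alpha\rho_0\,ds$. Their ratio is Eq. (11).

### C. Torque of the trap

Insert $\rho=\rho_0+\delta\rho$, with $\delta\rho=-\gamma(1-r^2)^{\gamma-1}\delta V$, into the second law (S5). At order $\epsilon^2$ it reads $\dot L=-\partial_\theta\Phi-D\dot\theta$, where

$$
\partial_\theta\Phi=\int\left[\mathbf q\cdot\nabla\delta\rho-v\,\delta\rho\;\mathbf q\cdot\hat{\mathbf n}\right]ds .
$$

Integrating the tangential derivative by parts and using Eq. (S1) gives

$$
\partial_\theta\Phi=\gamma2^{\gamma-1}C\int w^\gamma x\,(\partial_n-S)\,\delta V\,d\tau,\qquad \partial_n=S\,\mathbf X\cdot\nabla-C\partial_y .\tag{S7}
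$$

In the turning frame the vertical coordinate is $y_L=x\sin\theta+y\cos\theta$. Only the part of $(\partial_n-S)\delta V$ that is odd in $x$ contributes. For the two terms of Eq. (1) these parts are

$$
-2\delta y_L^2:\quad \frac{2\delta}{C}\,x(1+S^2w)\sin2\theta,\qquad\qquad c\,y_Lr^2:\quad -2cSwx\sin\theta .
$$

Equation (S4), together with Eq. (S3) at $k=0$, now yields Eq. (6).

If the cubic term is instead $cy_L^3$, the same computation gives the stiffness

$$
\partial_\theta^2\Phi\big|_{\theta=0}=\gamma2^\gamma\int w^\gamma x^2(1+S^2w)(2\delta-3cy)\,d\tau .\tag{S8}
$$

For $R<1$, one replaces $c$ by $cR$ and multiplies by $R^{2\gamma+1}$.

### D. Proof of the theorem

**Step 1: estimates of the moments.** Define $\eta_k=1-(1+C)m_k$ and $d=1-1/C$. We claim that $\eta_k$ increases with $C$, and that

$$
\frac1{2n+1}\le\eta_k\le\frac1{2n+1-d/2}.\tag{S9}
$$

Put $\kappa=2C/(1+C)$ and $\sigma=\sqrt\kappa\sinh(\tau/2)$. Then $\eta_k$ is the mean of $\sigma^2/(1+\sigma^2)$ with weight

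$$
\varpi=(1+\sigma^2)^{-n}(\kappa+\sigma^2)^{-1/2}.
$$

Since $\partial_\kappa\ln\varpi$ increases with $\sigma^2$, this mean increases with $\kappa$. Integrating $\partial_\sigma(\sigma\varpi)$ gives $2n\eta_k+\langle\sigma^2/(\kappa+\sigma^2)\rangle=1$. The last average lies between $\eta_k/\kappa$ and $\eta_k$, and $1/\kappa=1-d/2$. This proves Eq. (S9).

We also have

$$
\frac{m_1}{1+C}\le-m_1'\le\frac{m_1(1-m_1)}{C}.\tag{S10}
$$

The first inequality is the monotonicity of $\eta_1$. The second follows from Eq. (S2) and the Cauchy-Schwarz inequality $m_2\ge m_1$.

**Step 2: the contraction rate.** By Eqs. (4) and (5), the flow in the $(\theta,\ell)$ plane has divergence $-\alpha(\gamma+1)/m_2R^2$, whatever $\Phi$ is. Thus

$$
\mathcal A=\mathcal A_0e^{-\Sigma},\qquad \dot\Sigma=\frac{\alpha(\gamma+1)}{m_2R^2}.
$$

For $\alpha=0$ the axial motion is periodic. The one-frequency averaging theorem [14] therefore allows us to replace $\dot\Sigma$ and $\dot E$ by their orbit averages. The error is $O(\alpha/\epsilon)$ on compact subintervals of $0<Y<1$.

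Let a star denote values at $z=0$. Along an orbit $R^{2\gamma+1}J_1$ is constant, so

$$
\tan^2\chi=\frac{f(C)-f(C_*)}{f(C_*)},\qquad f=J_1^{2/(2\gamma+1)} .
$$

By Eq. (S6), the measure $dt/R^2$ on each quarter orbit is proportional to

$$
d\mu=\frac{(1-m_1)\,dC}{CS\,|\tan\chi|},\qquad 1<C<C_* .
$$

Also, $-d\ln E/d\ln Y=(\gamma+1)(1-m_{1*})S_*^2/C_*$. Combining these,

$$
F\equiv\frac{d\Sigma}{d\ln Y}=\frac{(1-m_{1*})S_*^2}{C_*}\,\frac{\int m_2^{-1}d\mu}{\int S^2d\mu}
=\left(1+\frac{\eta_{1*}}{C_*}\right)\frac{\langle(1-\eta_2)^{-1}\rangle}{\langle\zeta\rangle}.\tag{S11}
$$

Here $\zeta=(C-1)/(C_*-1)$, and the brackets denote averages with weight $(1+C)\,d\mu$. Since $\zeta\le1$, we have $F>1$. As $Y\to0$, $\langle\zeta\rangle\to1/2$ and $F\to2\nu$. To prove (i) it remains to show that $F<2\nu$.

**Step 3: comparison with the arcsine law.** Put $\psi=-f'=2bf/C$, where $b=(\gamma+1)(1-m_1)/(2\gamma+1)$. Using Eq. (S10), $2b\ge1-m_1$ and $m_1\le1/(1+C)$,

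$$
-\frac{\psi'}{\psi}=\frac{1+2b}{C}+\frac{m_1'}{1-m_1}\ge\frac{2(1-m_1)}{C}\ge\frac2{1+C}.
$$

So $(1+C)^2\psi$ is nonincreasing, and

$$
\int_C^{C_*}\psi\le\psi(C)\,\frac{(1+C)(C_*-C)}{1+C_*}.
$$

For the mean $\bar\psi=[f(C)-f(C_*)]/(C_*-C)$ this gives $-\bar\psi'/\bar\psi\ge1/(1+C)$. Thus $(1+C)\bar\psi$ is nonincreasing.

The weight in Eq. (S11) can be written

$$
(1+C)\,d\mu\;\propto\;\frac{1+\eta_1/C}{\sqrt{(1+C)\bar\psi}}\;\frac{dC}{\sqrt{(C-1)(C_*-C)}} .
$$

Let $N=2\gamma+3$ and $\bar\eta=1/(N-\tfrac12)$. By Step 1, $\eta_1$ is increasing and at most $\bar\eta$, so $(C+\eta_1)/(C+\bar\eta)$ is nondecreasing. The weight is therefore a nondecreasing function times $(1+\bar\eta/C)$ times the arcsine measure. By Chebyshev's integral inequality, dropping the nondecreasing factor cannot increase $\langle\zeta\rangle$.

With $\beta=C_*^{-1/2}$, the arcsine averages of $\zeta$, $1/C$ and $\zeta/C$ are $\tfrac12$, $\beta$ and $\beta^2/(1+\beta)$. Writing now $d=1-\beta^2$,

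$$
2\langle\zeta\rangle\ge1-\frac{\bar\eta\,\beta(1-\beta)}{(1+\beta)(1+\bar\eta\beta)}\ge1-\frac{d}{4N-2}.\tag{S12}
$$

**Step 4: the upper bound on $F$.** By Eq. (S9), and since $\nu=(N+2)/N$,

$$
\begin{aligned}
\left(1+\frac{\eta_{1*}}{C_*}\right)\langle(1-\eta_2)^{-1}\rangle
&\le\frac{N+1-3d/2}{N-d/2}\cdot\frac{N+2-d/2}{N+1-d/2}\\
&\le\nu\left[1+\frac{d}{(N+2)(N-\frac12)}\right]\left[1-\frac d{N+1}\right].
\end{aligned}
$$

For $N\ge3$,

$$
\frac{N+1}{(N+2)(N-\frac12)}+\frac{N+1}{4N-2}<\frac25+\frac25<1 .
$$

The product of the two square brackets is therefore less than $1-d/(4N-2)$. With Eq. (S12) this gives $F<2\nu$. Integrating $1<F<2\nu$ over $\ln Y$ proves (i).

**Step 5: the tilt amplitude.** For small $\theta$ the stiffness is $2\delta EK$, where

$$
K=U-\frac{\gamma cRS(1-m_1)}{2\delta(\gamma+2)C}.
$$

Since $U>\gamma/(\gamma+2)$, we have $K>0$ for $|c|\le2\delta$. The WKB solution of Eq. (5), which is exact in the limit $\delta/\epsilon^2\to\infty$, gives

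$$
\Theta^2\propto(IEK)^{-1/2}e^{-\int (D/I)\,dt}\propto G\,e^{-\Sigma}.
$$

At $z=0$ we have $G^2=J_1^{2/(\gamma+1)}J_1/(J_3K)$. In view of Step 4, it suffices to show that $G$ is nondecreasing in $C$.

On the passages with $cS\ge0$, both $U$ and $K-U$ are nonincreasing in $C$, and $0<K\le1$. Hence $-K'/K\ge-U'$. By Eq. (S10),

$$
-(1+C)\,C\,U'\ge\frac{2}{\gamma+2}\left[\frac{2(C+\eta_1)}{C^2}+\frac{(C-1)(1-\eta_1)}{C}\right]\ge\frac{2(1-\eta_1)}{\gamma+2}.
$$

Equation (S2) then gives

$$
(1+C)\,C\,(\ln G^2)'\ge\frac{2(1-\eta_1)}{\gamma+2}-(\gamma+3)(\eta_1-\eta_3).
$$

By Eq. (S9), $\eta_1\le2/(4\gamma+5)$ and $\eta_3\ge1/(2\gamma+7)$. The right side is therefore at least

$$
\frac1{4\gamma+5}\left[\frac{2(4\gamma+3)}{\gamma+2}-\frac92\right],
$$

which is positive for $\gamma>6/7$. This proves (ii). As $Y\to0$, $G$ tends to a constant and $F\to2\nu$, which gives the stated sharpness. ∎

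### E. Resonances

For $\alpha=0$, small tilts obey Hill's equation $\frac{d}{dt}(I\dot\theta)+k\theta=0$, with $k=\partial_\theta^2\Phi|_{\theta=0}$. Suppose $\ln(Ik)$ is modulated at frequency $\omega$ with small amplitude $p$. The variable $\int\sqrt{k/I}\,dt$ reduces the problem to the standard parametric oscillator [15], whose principal window of instability is

$$
\left|4\Omega_1^2/\omega^2-1\right|<p/2 .
$$

On a small orbit $h=2Y\cos\Omega_0t$. At first order in $Y$ only the cubic term modulates $Ik$. Equation (6) gives $\omega=\Omega_0$ and

$$
p=\frac{\gamma|c|Y}{(2\gamma+3)\delta},
$$

which is Eq. (12) for $\gamma=3/2$. Equation (S8) gives instead $p=3(\gamma+3)|c|Y/[(2\gamma+3)\delta]$, nine times larger in the UFG.

For $c=0$ and $\gamma=3/2$, conservation of $E$ gives $Ik\propto J_3U/J_1^2$. By Eq. (S2),

$$
\ln(Ik)=\text{const}+\left(-\frac{99}{80}-\frac13+\frac{35}{24}\right)S^2+O(S^4)=\text{const}-\frac9{80}S^2+O(S^4).
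$$

Since $S^2\simeq2Y^2(1+\cos2\Omega_0t)$, we have $\omega=2\Omega_0$ and $p=9Y^2/40$. This is the window near $\delta/\epsilon^2=1/4$.

Finally, let $\delta<0$ and $3|c|<2|\delta|$. Since $|y|<1$ on the arc, Eq. (S8) gives $k<0$ along the whole orbit. Over one period the evolution matrix of $(\theta,I\dot\theta)$ then has unit determinant and diagonal entries greater than one. It has an eigenvalue greater than one, so the vortex is exponentially unstable at every amplitude.
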